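\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Polynomial-like dynamics near invariant sets]{Polynomial-like dynamics near completely invariant compact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

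\begin{abstract}
Let $g$ be holomorphic near a full compact set $K\subset\C$ with $g^{-1}(K)=K$. We find necessary and sufficient conditions for $K$ to be the filled Julia set of a polynomial-like restriction of $g$ between finite unions of disks. The set $K$ may be disconnected, and nothing is assumed about critical orbits or about global pullbacks of $g$. For the backward invariant maps of Levin, we also show that any non-empty backward invariant compact set gives rise to a polynomial-like restriction with connected Julia set.
\end{abstract}

\maketitle

\section{Introduction and main results}

The filled Julia set of a polynomial-like (PL) map \cite{DH} is compact, full and completely invariant. This paper is about the converse: which full completely invariant compact sets come from PL maps? Levin \cite{L} answered this for backward invariant maps, when the set contains the postcritical set, and proposed to study analytic self-maps of compact sets of degree at least two beyond that class. We answer the question for arbitrary holomorphic maps, see Theorem \ref{thm-m}.

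Let us first state Levin's result. A {\it backward invariant (BI) map} of degree $d\ge2$ consists of Jordan domains $U_0,U_{-1},\dots$ and a holomorphic map $g$ on $\cup_{i\ge1}U_{-i}$ such that every $g:U_{-i-1}\to U_{-i}$ is proper of degree $d$. The critical points of $g:U_{-1}\to U_0$ are required to lie in all $U_{-i-1}$, and the closure $P_g$ of the orbits of the critical values in all $U_{-i}$. The case $P_g=\{c\}=g^{-1}(c)$ is excluded. By \cite[Theorem 1.1]{L}, a compact set $K\subset\cap_{i\ge0}U_{-i}$ is the filled Julia set of a PL restriction of a BI map if
\begin{enumerate}
\item[(t1)] $g^{-1}(K)=K$, and
\item[(t2)] $K$ is full and contains $P_g$.
\end{enumerate}
We go further in two ways. Theorem \ref{thm-m} dispenses with the BI structure and with the postcritical condition. Theorem \ref{thm-bi} shows that, for BI maps, the existence of a PL restriction needs neither (t2) nor the forward half of (t1).

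\subsection{Polynomial-like restrictions}

Let $K\subset\C$ be a non-empty compact set which is {\it full}, that is, $\C\setminus K$ is connected. Let $g$ be holomorphic in a neighborhood $N$ of $K$. We call $K$ {\it completely invariant} if $\{z\in N: g(z)\in K\}=K$. This property survives shrinking $N$.

A {\it disk neighborhood} of $K$ is a neighborhood which is a finite union of Jordan domains with disjoint closures, each of them meeting $K$. Disk neighborhoods form a basis of neighborhoods of $K$. For a compact set $Z$, we write $\hull(Z)$ for the union of $Z$ and the bounded components of $\C\setminus Z$.

\begin{definition}\label{d-pl}
The set $K$ is the {\it filled Julia set of a PL restriction} of $g$ if there are disk neighborhoods $V',V$ of $K$ such that $\overline{V'}\subset V$, the map $g:V'\to V$ is proper, and $K=\{z: g^n(z)\in V' \text{ for all } n\ge0\}$.
\end{definition}

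If $K$ is connected and the degree is at least two, this is a PL map in the sense of \cite{DH}. For disconnected $K$ one has to allow several disks, as is done in the last assertion of \cite[Theorem 1.3]{L}.

\begin{definition}
A {\it univalent piece} of $K$ is a non-empty relatively open and closed set $A\subset K$ such that, for some $k\ge1$, $g^k(A)\subset A$ and $g^k$ is injective in a neighborhood of $A$.
\end{definition}

A repelling periodic point which is isolated in $K$ is a univalent piece, and a harmless one. As usual, a cycle is {\it parabolic} if its multiplier is a root of unity and no iterate of $g$ is the identity near it. Superattracting cycles count as attracting.

\subsection{Main result}

\begin{theorem}\label{thm-m}
Let $g$ be holomorphic in a neighborhood of a full completely invariant compact set $K$. Then $K$ is the filled Julia set of a PL restriction of $g$ if and only if the following two conditions hold:
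\begin{enumerate}
\item[(a)] no orbit outside $K$ converges to an attracting or parabolic cycle in $K$;
\item[(b)] the union of all univalent pieces of $K$ is a finite, possibly empty, set of repelling periodic points.
\end{enumerate}
\end{theorem}

In degree at least two, condition (a) alone produces a PL restriction.

\begin{coro}\label{c-deg}
Let $g$ and $K$ be as in Theorem \ref{thm-m}. Assume (a), and assume that each point of $K$ has at least two preimages in $K$, counting multiplicities. Then some non-empty completely invariant compact union $K_0$ of components of $K$ is the filled Julia set of a PL restriction of $g$.

One can take $K_0=K$ if no non-empty proper open and closed subset of $K$ is forward invariant, for instance if $K$ is connected or $g:K\to K$ is topologically transitive.
\end{coro}

In particular, an arbitrary proper map $g:U_{-1}\to U_0$ of degree $d\ge2$ has a PL restriction of degree $d$ if and only if it has a full completely invariant compact set satisfying (a).

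\begin{remark}
For connected $K$ the criterion is known. It is Theorem B of Blokh, Oversteegen, Ptacek and Timorin \cite{BOPT}, stated there for polynomials; see also \cite[Remark 1.9]{L}. Its proof uses the Riemann map of the complement of $K$ to pass to an analytic covering of the circle, and then Ma\~n\'e's theorem \cite{Ma}. No such circle map is available for disconnected $K$. We do not use Ma\~n\'e's theorem, and Theorem \ref{thm-m} can be regarded as its analogue for an arbitrary full compact set. An earlier sufficient condition of a different kind, which asks for a large annulus around the postcritical set, is due to McMullen \cite[Ch. 5.5]{Mc}. The dynamics near continua that are invariant under univalent maps, which (b) rules out as open and closed parts of $K$, is studied in \cite{PM2}, \cite{Ri}.
\end{remark}

Almost all of the work goes into the following statement.

\begin{theorem}\label{thm-step}
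If (a) and (b) hold, then there is a neighborhood $W$ of $K$ such that $W\setminus K$ contains no infinite forward orbit.
\end{theorem}

\begin{remark}\label{r-credit}
Our starting point is that, near $K$, the expansion of $g$ in the hyperbolic metric of the complement of $K$ has finite integral with respect to the hyperbolic area. Estimates of this type, and the resulting control of hyperbolic balls along orbits, are used by Ye \cite{Y1}, \cite[Section 3]{Y2} to exclude wandering domains; see also \cite{PRW}, \cite{DPU}. Our main difficulty lies elsewhere, namely in recurrent and periodic orbits close to $K$. Section \ref{ss-sep} is modeled on the Denjoy--Schwartz argument for circle maps. The closed chains of Section \ref{ss-close} are akin to the quasi-invariant curves of P\'erez-Marco \cite{PM1}, and the curves of Lemma \ref{l-levy} to the Levy cycles of Thurston's theory.
\end{remark}

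\subsection{BI maps}

For a BI map, $g_0^{-n}$ denotes the multi-valued inverse of $g^n:U_{-n}\to U_0$.

\begin{theorem}\label{thm-bi}
Let $g$ be a BI map of degree $d$, and let $Y\subset\cap_{i\ge0}U_{-i}$ be a non-empty compact set with $g_0^{-1}(Y)\subset Y$. Then $g$ has a PL restriction of degree $d$ between Jordan domains. Its filled Julia set $K$ is a continuum, $P_g\subset K$ and $\partial K\subset Y$. If $g_0^{-1}(Y)=Y$, then $K=\hull(Y)$.
\end{theorem}

This contains \cite[Theorem 1.1]{L}, and the proof does not rely on that theorem.

\subsection{Description of the paper}

Section \ref{s-ex} shows that (a) and (b) are independent. Section \ref{s-geom} sets up the hyperbolic geometry and turns (b) into a statement about closed curves. Theorem \ref{thm-step} is proved in Section \ref{s-step}. Sections \ref{s-m}, \ref{s-c} and \ref{s-bi} give the proofs of Theorem \ref{thm-m}, Corollary \ref{c-deg} and Theorem \ref{thm-bi}. Appendix \ref{a-metric} contains the comparison of hyperbolic metrics, and Appendix \ref{a-cap} a capacity bound which is needed only for Theorem \ref{thm-bi}.

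\section{Examples}\label{s-ex}

\begin{exam}
The Julia set of $z\mapsto z+1-1/z$ is a Cantor subset of $\R\cup\{\infty\}$ containing the parabolic point $\infty$. A M\"obius change of coordinate makes it a full completely invariant compact set $K\subset\C$. Every non-empty open subset of $K$ is mapped onto $K$ by all high iterates, so there are no univalent pieces. Thus (b) holds and (a) fails.
\end{exam}

\begin{exam}
Let $|\lambda|=1$, $\lambda$ not a root of unity. Put
$$g(z)=\begin{cases}4z-2, & |z-1/2|<1/4,\\ 80z+40, & |z+1/2|<1/4,\\ 10+\lambda(z-10), & |z-10|<2.\end{cases}$$
Let $A=\{|z-10|\le1\}$ and $Z=A\cup\{|z|\le3/4\}$. The sets $g^{-n}(Z)$ decrease and are finite unions of disjoint closed disks. Their intersection $K$ is full and completely invariant, and each of its points has exactly two preimages. There are no attracting or parabolic cycles, but $A$ is a univalent piece. Thus (a) holds and (b) fails, and $K_0\ne K$ in Corollary \ref{c-deg}.
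\end{exam}

\section{On the complement of a completely invariant set}\label{s-geom}

Complete invariance implies that $g$ is not constant near any point of $K$. Shrinking $N$, we may assume that $N$ is a disk neighborhood, that $g$ is holomorphic near $\overline N$, and that $\overline N\setminus K$ contains neither critical points nor preimages of $K$. Fix a disk neighborhood $M$ with $\overline M\subset N\setminus g(\partial N)$, and let $M'=g^{-1}(M)$; preimages are taken in $N$. Then $M'$ is a disk neighborhood, $g:M'\to M$ is proper, and each component of $M'\setminus K$ covers a component of $M\setminus K$.

Fix a round disk $D_*\supset\overline N$ and put $X=D_*\setminus K$. We give the domain $X$ its hyperbolic metric $\varrho_X|dz|$ of curvature $-1$. The distance $d_X$, balls $B(z,r)$, area $dA$, injectivity radius $\iota$, norms $\|Dg\|$, gradient $\nabla$ and Laplacian $\Delta$ all refer to this metric. A sequence is {\it $\delta$-separated} if any two terms with different indices are at distance at least $\delta$.

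If $W\subset N$ is a disk neighborhood, then $\pi_1(X)$ is the free product of the groups $\pi_1(D\setminus K)$ over the components $D$ of $W$. So curves in $W\setminus K$ that are homotopic in $X$ (with fixed ends, or freely if they are closed and essential) are homotopic in $W\setminus K$. Consequently $g$ acts on homotopy classes of curves in $M'\setminus K$, and
\begin{equation}\label{eq-ess}
\text{a closed curve $\gamma\subset M'\setminus K$ is essential in $X$ iff $g(\gamma)$ is.}
\end{equation}

We say that a statement holds for sets {\it near $K$} if it holds for all sets in $W\setminus K$, where $W$ is a neighborhood of $K$ that depends only on $g$, $K$ and the constants fixed beforehand. If a compact subset of $X$ tends to $K$, then so do its hull and, for fixed $r$, its hyperbolic $r$-neighborhood.

Define $u=\log(\varrho_{M'\setminus K}/\varrho_X)>0$ on $M'\setminus K$, and $u=0$ on $K$. By the Schwarz lemma,
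\begin{equation}\label{eq-Dg}
\|Dg\|\le e^{u}\quad\text{on } M'\setminus K.
\end{equation}
The next lemma is proved in Appendix \ref{a-metric}.

\begin{lemma}\label{l-u}
\begin{enumerate}
\item The function $u$ is continuous and subharmonic in $M'$, and $\Delta u\ge2u$ in $M'\setminus K$.
\item There is a constant $L$ such that $|\nabla\log u|\le L$ near $K$.
\item Given $\delta,\eps>0$, there is a neighborhood $W$ of $K$ such that $\int_{W\setminus K}u\,dA<\eps$, and $\sum_{z\in S}u(z)<\eps$ for every $\delta$-separated set $S\subset W\setminus K$.
\end{enumerate}
\end{lemma}

By (2), the values of $u$ on a ball of bounded radius near $K$ are comparable. We use this without further comment.

\begin{coro}\label{c-dist}
Fix $\delta,r,\eps>0$. If $z,g(z),\dots,g^{n-1}(z)$ is a $\delta$-separated sequence near $K$, then for all $j\le n$ the map $g^j$ is defined on $B(z,r)$ and satisfies $\|Dg^j\|\le1+\eps$ there.
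\end{coro}

\begin{proof}
Assume $\eps\le1$. By Lemma \ref{l-u}, $\sum_{j<n}\sup_{B(g^j(z),2r)}u\le\log(1+\eps)$. Now use (\ref{eq-Dg}) and induction on $j$.
\end{proof}

{\it From here to the end of Section \ref{s-step} we assume (a) and (b).} Let $E$ be the union of the univalent pieces. It is the finite set of all repelling periodic points that are isolated in $K$, so $g(E)=E$. Fix a disk neighborhood $W_0$ with $\overline{W_0}\subset M\cap M'$, whose components meeting $E$ are very small disks, far from the other components compared with their size. An orbit in $W_0$ that enters one of these disks has to follow the corresponding repelling cycle. Hence no infinite orbit in $W_0\setminus K$ visits them.

\begin{lemma}\label{l-levy}
Let $\gamma_j$, $j\in\Z/k$, be closed curves in $W_0\setminus K$ such that $g(\gamma_j)$ is freely homotopic to $\gamma_{j+1}$ in $X$. If $\gamma_0$ meets an infinite orbit contained in $W_0\setminus K$, then all $\gamma_j$ are null-homotopic in $X$.
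\end{lemma}

\begin{proof}
Otherwise all $\gamma_j$ are essential, by (\ref{eq-ess}). For a closed curve $\gamma\subset X$ put $A(\gamma)=K\cap\hull(\gamma)$. This set is open and closed in $K$, and it is unchanged by compactly supported isotopies of $X$. It suffices to find a univalent piece in $A(\gamma_0)$, because then $\gamma_0$ lies in a component of $W_0$ that meets $E$.

Suppose first that some $\gamma_j$ is homotopic to a multiple of a small circle around an isolated point $e$ of $K$. Then $\gamma_{j+1}$ is homotopic to a multiple of a small circle around the isolated point $g(e)$, the multiplicity being multiplied by the local degree at $e$. So $e$ is periodic and its cycle contains no critical point. One point of this cycle is a univalent piece in $A(\gamma_0)$.

In the remaining case each $\gamma_j$ is homotopic to a closed geodesic $\gamma_j^*$. We use two standard facts, see \cite[Ch. 1]{Bu}, \cite{FHS}.
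\begin{enumerate}
\item[(G1)] If $\gamma$ lies in a Jordan domain $D$ with $\partial D\subset X$, then a compactly supported isotopy of $X$ moves $\gamma^*$ into $D$. (Isotope $\partial D$ to a simple closed geodesic; the closed region it encloses contains $\gamma^*$.)
\item[(G2)] A primitive closed geodesic has the least number of self-intersections among the transverse immersed curves homotopic to it. Here one counts pairs of distinct parameters with the same image.
\end{enumerate}
Letting $D$ shrink to $\hull(\gamma)$ in (G1), we get $A(\gamma^*)\subset A(\gamma)$.

By (G1), $\gamma_j$ is homotopic to $\beta_j^{m_j}$, where $m_j\ge1$ and $\beta_j\subset W_0\setminus K$ is primitive. As $g(\beta_j)^{m_j}$ is homotopic to $\beta_{j+1}^{m_{j+1}}$, each $m_j$ divides $m_{j+1}$. So the $m_j$ are all equal, and $g(\beta_j)$ is homotopic to $\beta_{j+1}$. It is therefore enough to prove that $A(\gamma_0^*)$ is a univalent piece when all $\gamma_j$ are primitive.

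Let $n_j$ be the number of self-intersections of $\gamma_j^*$. Move $\gamma_{j+1}^*$ by an isotopy to a curve $\alpha\subset M\setminus K$. Lifting a homotopy from $g(\gamma_j)$ to $\alpha$, we get a closed curve $\alpha'\subset M'\setminus K$ homotopic to $\gamma_j$, with $g\circ\alpha'=\alpha$. Each self-intersection of $\alpha'$ is one of $\alpha$, so $n_j\le n_{j+1}$ by (G2). Going around the cycle gives equality. Hence $\alpha'$ and $\alpha$ have the same self-intersections, that is, $g$ is injective on the graph traced by $\alpha'$. Being locally injective there, $g$ is injective on a thin regular neighborhood of this graph, and in particular on its outer boundary curve. By the argument principle, $g$ is univalent near $\hull(\alpha')$. By the maximum principle,
$$g(A(\gamma_j^*))\subset g(A(\alpha'))\subset A(\alpha)=A(\gamma_{j+1}^*).$$
Thus the non-empty set $A(\gamma_0^*)$ is a univalent piece.
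\end{proof}

Recall that every component $T$ of the thin part $\{\iota<1/2\}$ is a collar or a cusp \cite[Ch. 4]{Bu}. In a collar around a geodesic of length $\ell$, at distance $t$ from the core, and in a cusp with the usual coordinate $x+iy$ modulo $1$, one has respectively
\begin{equation}\label{eq-thin}
\sinh\iota=\sinh(\ell/2)\cosh t,\qquad \sinh\iota=1/(2y).
\end{equation}
So $\log\sinh\iota$ is $1$-Lipschitz in $T$. Similarly, if a loop of length $s$ at $w\in T$ goes $m$ times around $T$, then $\sinh(s/2)\ge|m|\sinh\iota(w)$.

\begin{lemma}\label{l-thick}
Fix $\delta>0$. Let the infinite orbit of $z$ be near $K$. If $p\ge1$, the sequence $z,\dots,g^{p-1}(z)$ is $\delta$-separated and $d_X(z,g^p(z))\le1/10$, then $\iota(z)\ge1/10$.
\end{lemma}

\begin{proof}
Suppose $\iota(z)<1/10$, and let $\gamma$ be the shortest essential loop at $z$. It goes once around a thin component $T\supset B(z,0.4)$. By Corollary \ref{c-dist}, $\|Dg^j\|\le1.1$ on $B(z,1)$ for $j\le p$. So $g^p(\gamma)$ lies in $T$, and by (\ref{eq-ess}) it goes $m\ne0$ times around $T$. Then
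$$|m|e^{-0.1}\sinh\iota(z)\le\sinh(1.1\,\iota(z))\le1.2\sinh\iota(z),$$
and $m=\pm1$. The curves $\gamma,\dots,g^{p-1}(\gamma)$, followed by their reverses if $m=-1$, contradict Lemma \ref{l-levy}.
\end{proof}

\section{Proof of Theorem \ref{thm-step}}\label{s-step}

We show in turn that an orbit near $K$ has to come back close to itself, that such returns create cycles, and that separated cycles cannot approach $K$.

\subsection{Separated orbits}\label{ss-sep}

\begin{lemma}\label{l-steps}
There is no orbit $z_n=g^n(z_0)$ in $X$ which tends to $K$ and satisfies $\sup_nd_X(z_n,z_{n+p})<\infty$ for some $p\ge1$.
\end{lemma}

\begin{proof}
Suppose there is one. Put $F=g^p$ and $w_k=z_{kp}$. Since $w_k\to K$, we have $|w_{k+1}-w_k|\to0$. Hence the limit set of $(w_k)$ is a connected set of fixed points of $F$ in $K$. No iterate of $F$ is the identity near such a point, as no $w_k$ is periodic. So $w_k$ converges to a fixed point, which we take to be $0$. Since $w_k\ne0$, this point is not repelling. By (a), its multiplier $\lambda$ has modulus one and is not a root of unity.

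There is $c\in(0,1)$ such that the Euclidean distance from $w_k$ to $K$ is at least $c|w_k|$. Otherwise $w_k/b_k\to1$ along a subsequence, for some $b_k\in K$, while $w_{k+1}/b_k\to\lambda\ne0,1$. The hyperbolic distance between these two points in $\C\setminus\{0,1\}$ would tend to infinity, but it does not exceed $d_X(w_k,w_{k+1})$.

Choose $m$ such that $1,\lambda,\dots,\lambda^m$ is $c/4$-dense in the unit circle. For large $k$, the disks $\{|z-w_{k+j}|<c|w_{k+j}|\}$, $0\le j\le m$, miss $K$ and cover the annulus $\bigl||z|-|w_k|\bigr|\le c|w_k|/4$. It follows that $K\cap\{|z|<|w_k|\}$ is mapped into itself by $F$ and is a univalent piece. It contains the neutral point $0$, contrary to (b).
\end{proof}

\begin{prop}\label{p-sep}
For no $\delta>0$ does $W_0\setminus K$ contain a $\delta$-separated infinite orbit.
\end{prop}

\begin{proof}
Any such orbit $(z_n)$ tends to $K$. If it is near $K$, then by Corollary \ref{c-dist}
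\begin{equation}\label{eq-two}
\|Dg^j\|\le2\quad\text{on $B(z_n,10)$, for all $j,n\ge0$.}
\end{equation}
The orbit is then $10$-separated. Indeed, $d_X(z_m,z_{m+p})<10$ would give $d_X(z_n,z_{n+p})\le20$ for all $n\ge m$, which Lemma \ref{l-steps} forbids. Passing to a tail, we may thus assume $\delta=1$.

Choose a neighborhood $W$ with $\overline W\subset W_0$ such that (\ref{eq-two}) holds for all $1$-separated orbits in $\overline W\setminus K$. Let $\Omega$ be the set of initial points of these orbits. It is closed in $X$ and forward invariant. Suppose $z_0\in\Omega$. Write $x\sim y$ if $\sup_jd_X(g^j(x),g^j(y))<\infty$. If $x\in\Omega$ and $d_X(x,y)<1$, then $x\sim y$, and the orbit of $y$ is $6$-separated. If in addition the orbit of $x$ misses $\partial W$, then it stays at a positive distance from $\partial W$, and (\ref{eq-two}) shows that $x$ is an interior point of $\Omega$.

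Given $m$, join $z_m$ by a path in $X$ to a point outside $\overline W$. Let $x$ be the end of the longest initial part of this path that lies in $\Omega$. Then $x\sim z_m$, and $x$ is not interior to $\Omega$. So $y=g^j(x)\in\partial W$ for some $j\ge0$, and $y\sim z_{m+j}$. Thus for infinitely many $n$ there is $y_n\in\Omega\cap\partial W$ with $y_n\sim z_n$. As $\partial W$ is compact, two of the $y_n$ are at distance less than $1$. Hence $z_n\sim z_{n'}$ for some $n\ne n'$, contrary to Lemma \ref{l-steps}.
\end{proof}

\subsection{A closing lemma}\label{ss-close}

Fix $\kappa\in(0,1/10)$ with $e^{2L\kappa}\le\sqrt2$. We write $[z,z']$ for a shortest geodesic from $z$ to $z'$.

\begin{lemma}\label{l-form}
There is $\delta_0\in(0,\kappa/10)$ as follows. Let $\iota(z)\ge1/10$, and let $F:B(z,\kappa)\to X$ be holomorphic, with $\|DF\|\le2$ and without fixed points. If $s:=d_X(z,F(z))\le2\delta_0$ and $d_X(z',F(z))\le s/10$, then
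$$\re\int_{[z,z']}\frac{dw}{F(w)-w}>0.$$
\end{lemma}

\begin{proof}
The integral is invariant under affine changes of coordinate, so let $z=0$ and $\varrho_X(0)=1$. Put $v=F-\id$, and apply the Koebe theorem to the embedded disk $B(z,1/10)$. It gives $r,C>0$, depending only on $\kappa$, such that $0<|v(w)|<C$ and $\varrho_X(w)=1+O(|w|)$ for $|w|<r$. In particular $|v(0)|=(1+o(1))s$ as $s\to0$. Harnack's inequality for $\log(C/|v|)$ gives $|v'/v|=O(\log(1/s))$ for $|w|\le r/2$. So $v(w)=(1+o(1))v(0)$ for $|w|\le2s$, and the integral equals $z'/v(0)+o(1)$. Finally, $|z'/v(0)-1|\le1/10+o(1)$.
\end{proof}

Put $H_n=\sum_{j=0}^{n-1}u\circ g^j$. This function is subharmonic where it is defined.

\begin{prop}\label{p-close}
Let $(z_n)_{n\ge0}$ be an orbit near $K$. Let $p\ge1$ be the least integer such that $d_X(z_n,z_{n+p})<\delta_0$ for some $n$. Then there is a point $a=g^p(a)$, with orbit in $W_0\setminus K$, such that $H_p(a)\le H_{2p}(z_n)$ for some $n$.
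\end{prop}

\begin{proof}
The number $p$ exists by Proposition \ref{p-sep}. Any $p$ consecutive points of the orbit are $\delta_0$-separated. So $\|Dg^j\|\le2$ on $B(z_n,1)$ for all $j\le p$ and all $n$. Put $F=g^p$ and $s_n=d_X(z_n,z_{n+p})$, and call $n$ {\it good} if $s_n\le2\delta_0$.

Let $n$ be good. Then $\iota(z_n)\ge1/10$ by Lemma \ref{l-thick}. On $B(z_n,\kappa)$, which contains $z_{n+p}$, the function $H_p$ differs from $H_p(z_n)$ by a factor of at most $\sqrt2$. Therefore
\begin{equation}\label{eq-H}
H_p\le H_p(z_n)+H_p(z_{n+p})=H_{2p}(z_n)\quad\text{on }B(z_n,\kappa).
\end{equation}
We may thus assume that $F$ has no fixed point in $B(z_n,\kappa)$ for any good $n$.

{\bf Claim.} {\it There are $m\ge0$ and $q>p$ such that all of $m,\dots,m+q$ are good, and $d_X(z_m,z_{m+q})\le s_n/20$ whenever $m+q-p\le n<m+q$.}

Take $n_0$ with $s_{n_0}<\delta_0$. Suppose first that all $n\ge n_0$ are good. By Lemma \ref{l-steps}, some subsequence $z_{n_k}$ converges to a point $y\in X$. For $0\le j<p$, the numbers $s_{n_k+j}$ tend to $d_X(g^j(y),F(g^j(y)))$, which is positive by our assumption. So $m=n_k+p$ and $m+q=n_{k'}+p$ will do, for large $k$ and $k'>k+p$.

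Otherwise there are $n_1<n_2$ such that $s_{n_1}<\delta_0$, $s_{n_2}>2\delta_0$, and $\delta_0\le s_n\le2\delta_0$ for $n_1<n<n_2$. By (\ref{eq-Dg}), $s_{n+1}\le s_ne^{2u(z_n)}$ for good $n$. Hence $\sum_{n_1\le n<n_2}u(z_n)\ge\frac12\log2$. By Lemma \ref{l-u}, the points $z_n$ with $n_1<n<n_2$ are not $\delta_0/20$-separated. Let $z_m$ and $z_{m+q}$, $q\ge1$, be two of them at distance less than $\delta_0/20$. Then $q\ge p$ by the choice of $p$, and $q\ne p$ since $s_m\ge\delta_0$. The Claim is proved.

Shift the indices so that $m=0$. For $0\le i<q$ let $e_i=[z_i,z_{i'}]$, where $i'\in[0,q)$ is the residue of $i+p$ modulo $q$. If $i+p<q$, then $z_{i'}=F(z_i)$. If not, then $i'<p$ and
$$d_X(z_{i'},F(z_i))=d_X(g^{i'}(z_0),g^{i'}(z_q))\le s_i/10.$$
So Lemma \ref{l-form} applies to every $e_i$. From now on read the indices modulo $q$, and form the closed curves
$$\Lambda_i=e_i\,e_{i+p}\cdots e_{i+(q-1)p}.$$
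The arcs $g(e_i)$ and $e_{i+1}$ lie in the embedded disk $B(z_{i+1},5\delta_0)$. They have the same ends, except that $g(z_{q-1})$ appears in place of $z_0$. Joining these two points by the shortest geodesic, we see that $g(\Lambda_i)$ is freely homotopic to $\Lambda_{i+1}$. By Lemma \ref{l-levy}, $\Lambda_0$ is null-homotopic in $X$.

The curves $g^j(\Lambda_0)$, $j\le p$, lie in $W_0$. By the maximum principle and induction on $j\le p$, the map $g^j$ is defined near $\hull(\Lambda_0)$ and sends this set into $W_0$. By Lemma \ref{l-form}, $\oint_{\Lambda_0}dw/(F(w)-w)\ne0$. So $F$ has a fixed point $a$ around which $\Lambda_0$ has non-zero winding number. Since $\Lambda_0$ is null-homotopic in $X$, we have $a\notin K$. Finally, $H_p(a)\le\max_{\Lambda_0}H_p$ by subharmonicity, and (\ref{eq-H}) completes the proof.
\end{proof}

\subsection{Separated cycles}\label{ss-cyc}

\begin{prop}\label{p-cyc}
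For every $\delta>0$ there are no $\delta$-separated cycles near $K$.
\end{prop}

We first show that such a cycle has a geodesic segment between two of its points which the return map almost fixes pointwise. The images of this segment close up into polygons. The polygons surround a second cycle, and the corresponding segment for that cycle cannot get out of them.

Fix $\delta\le1/10$, and suppose that $O=\{a_i: i\in\Z/p\}$, $g(a_i)=a_{i+1}$, runs over a sequence of $\delta$-separated cycles in $X$ tending to $K$. All statements concern cycles far enough in the sequence, $o(1)$ refers to the limit along it, and $C$ stands for constants independent of $O$. Let $2R$ be the least length of a non-constant geodesic segment with both ends in $O$. By Lemma \ref{l-thick}, $2R\ge\delta$. The balls $B(a_i,R)$ are embedded and pairwise disjoint. Note that $R$ need not be bounded. All geodesics are parametrized by arc length.

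\begin{lemma}\label{l-edge}
\begin{enumerate}
\item The union of the balls $B(a_i,R)$ tends to $K$.
\item There are $k\not\equiv0\pmod p$ and geodesic segments $\sigma_i$ from $a_i$ to $a_{i+k}$, $i\in\Z/p$, of length $2R+o(1)$, such that $g(\sigma_i)$ is homotopic to $\sigma_{i+1}$ with fixed ends.
\item Uniformly in $i$, $0\le j\le p$ and $0\le t\le2R$, we have $d_X(g^j(\sigma_i(t)),\sigma_{i+j}(t))=o(1)$, and $\|Dg^j\|\le1+o(1)$ on $B(\sigma_i(t),1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) First, $p\to\infty$. Otherwise, fixed points of some iterate of $g$ accumulate at a point of $K$. This iterate is then the identity on a component of a disk neighborhood, which contradicts (b).

If (1) fails, then for every sufficiently small disk neighborhood $W$ we have $r:=d_X(O,\partial W)\le R$ along a subsequence. Fix such a $W$; then $r\to\infty$. Let a shortest geodesic from $O$ to $\partial W$ start at $a_0$, and let $x$ be its point at distance $r-2$ from $a_0$. Put $t_j=d_X(a_j,g^j(x))$ for $j<p$. As long as $t_j\le r-1$, the radius $[a_j,g^j(x)]$ lies in $W$, and by (\ref{eq-Dg})
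$$t_{j+1}\le t_j+2\int_{[a_j,g^j(x)]}u\,ds.$$
The points of these radii at integer distances from the centers form a $1$-separated set. So by Lemma \ref{l-u} the increments add up to less than $1$, provided $W$ is small. By induction, $t_j\le r-1$ for all $j<p$. Thus $x,\dots,g^{p-1}(x)$ is a $2$-separated sequence in $W$. The points $x$ lie in a compact subset of $X$, and any limit point of them contradicts Proposition \ref{p-sep}.

(2) Call an oriented non-constant geodesic segment with ends in $O$ an {\it edge} if its length is at most $2R+\delta/2$. Put $h(t)=\sum_\sigma u(\sigma(t))$ for $0\le t\le2R$, the sum being over all edges. We claim that
\begin{equation}\label{eq-h}
h(t)\le o(1)\,e^{-|t-R|}.
\end{equation}
Let two distinct edges of lengths $r_1,r_2$ leave $a\in O$ at an angle $\theta$. In the universal cover their other ends are at least $2R$ apart, so
$$\cosh2R\le\cosh(\delta/2)+2\sinh r_1\sinh r_2\sin^2(\theta/2).$$
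Since $2R\ge\delta$, this gives
\begin{equation}\label{eq-angle}
\theta\ge e^{-R}/C.
\end{equation}
Let $I_a(t)$ be the mean value of $u$ on the circle of radius $t\le R$ about $a$. An arc of angular size $e^{-R}/C$ on this circle has bounded length. Hence the edges leaving $a$ contribute at most $Ce^RI_a(t)$ to $h(t)$. The inequality $\Delta u\ge2u$ yields $I_a''+I_a'\coth t\ge2I_a$, which says that $\sinh t\,(I_a'\cosh t-I_a\sinh t)$ is non-decreasing. This expression vanishes at $0$, so $I_a(t)/\cosh t$ is non-decreasing. Therefore, for $t\le R$,
$$h(t)\le Ce^{t-R}\sum_{a\in O}e^RI_a(R)\le Ce^{t-R}\sum_{a\in O}\int_{B(a,R)}u\,dA,$$
where the last step uses the integral over the outer shell of width $\delta/2$. By (1) and Lemma \ref{l-u}, the last sum is $o(1)$. This proves (\ref{eq-h}) for $t\le R$, and reversing the edges proves it for $t\ge R$.

For an edge $\sigma$, let $g_*\sigma$ be the geodesic homotopic to $g(\sigma)$ with fixed ends. Since $g$ permutes $O$, it follows from (\ref{eq-ess}) that $g_*\sigma$ is non-constant and that $g_*$ is injective. The length of $g_*\sigma$ exceeds that of $\sigma$ by at most $C\int_0^{2R}u(\sigma(t))\,dt$. Take an edge $\sigma_0$ of length $2R$, say from $a_0$ to $a_k$, and put $\sigma_{n+1}=g_*\sigma_n$. If $\sigma_0,\dots,\sigma_{n-1}$ are distinct edges, then the length of $\sigma_n$ is at most $2R+C\int_0^{2R}h=2R+o(1)$, so $\sigma_n$ is an edge too. There are finitely many edges and $g_*$ is injective, hence the sequence $(\sigma_n)$ is periodic.

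The edges $\sigma_n$ and $\sigma_{n+p}$ have the same ends. Lemma \ref{l-levy}, applied to the closed curves $\sigma_n\sigma_{n+p}^{-1}$, gives $\sigma_{n+p}=\sigma_n$. The same lemma shows that $k\not\equiv0$, because a geodesic loop is essential.

(3) Fix $i$ and use induction on $j\le p$. Suppose that $g^l(\sigma_i(t))$ is within distance $1$ of $\sigma_{i+l}(t)$ for all $l<j$ and all $t$. The edges $\sigma_{i+l}$ are distinct. So, as in Corollary \ref{c-dist}, $\|Dg^j\|\le e^{Ch(t)}$ on $B(\sigma_i(t),1)$. By (\ref{eq-h}), the point $w=g^j(\sigma_i(t))$ cuts $g^j(\sigma_i)$ into arcs of lengths at most $t+\eps$ and $2R-t+\eps$, where $\eps=o(1)$ does not depend on $i,j,t$.

Lift $g^j(\sigma_i)$ and $\sigma_{i+j}$ to the universal cover with common ends, which are at least $2R$ apart. Let the lift of $w$ be at distance $b$ from the line through these ends, and let $s$ be the parameter of its projection. Projection does not increase distances, so $|s-t|\le\eps$. Moreover, $\cosh s\cosh b\le\cosh(t+\eps)$, whence $\cosh b\le e^{2\eps}$. Thus $d_X(w,\sigma_{i+j}(t))=O(\sqrt\eps)$, and the induction continues.
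\end{proof}

\begin{proof}[Proof of Proposition \ref{p-cyc}]
Suppose that a sequence of cycles as above exists. Put $p'=\gcd(k,p)$, $q=p/p'\ge2$, $F=g^{p'}$ and $c=\frac1{20}\log(1+\tanh^2(\delta/2))$. Note that $10c<\delta/2\le R$.

{\bf Claim.} {\it There are pairwise disjoint Jordan domains $P_i\subset X$, $i\in\Z/p'$, whose union tends to $K$, such that:
\begin{enumerate}
\item[(i)] $d_X(z,F(z))\ge c$ whenever $d_X(z,\partial P_i)\le c$ for some $i$;
\item[(ii)] there are points $b_i\in P_i$ with $g(b_i)=b_{i+1}$.
\end{enumerate}}

Assume the Claim. By (i), $B(b_i,c)\subset P_i$. So the cycles $\{b_i\}$ have exact period $p'$, are $c$-separated, and tend to $K$. Apply Lemma \ref{l-edge} to them, with $c$ in place of $\delta$ and with $j=p'$ in (3). We get a segment from $b_0$ to some $b_i\ne b_0$, every point of which is moved by $F$ a distance $o(1)$. This segment crosses $\partial P_0$, which contradicts (i).

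To prove the Claim, put $m_i=\sigma_i(R)$. Consider two lifts of the $\sigma_i$'s to the universal cover which differ as unoriented segments. Let $m,m'$ be the lifts of the corresponding points $m_i$, and let $b$ be the distance between them. Some end $x'$ of the second segment is not an end of the first. Choose an end $x$ of the first such that the angle $xmx'$ is at most $\pi/2$. As $x$ and $x'$ are at least $2R$ apart, the law of cosines gives $\cosh2R\le e^{b+o(1)}\cosh^2R$. Thus
$$b\ge\log(1+\tanh^2R)-o(1)\ge10c.$$
Consequently the balls $B(m_i,5c)$ are embedded, and two of them are disjoint unless the corresponding segments are reverses of each other. The latter forces $2k\equiv0\pmod p$, that is, $q=2$.

{\it Case $q=2$.} By Lemma \ref{l-levy}, the curves $\sigma_i\sigma_{i+p'}$ are null-homotopic, so $\sigma_{i+p'}$ is the reverse of $\sigma_i$. Identify $B(m_i,5c)$ isometrically with a ball about $0$ in the Poincar\'e disk. By Lemma \ref{l-edge}(3), $F$ maps $B(m_i,4c)$ into this ball and is $o(1)$-close to $z\mapsto-z$ on a diameter. By Montel's theorem and uniqueness, it is $o(1)$-close to $z\mapsto-z$ on $B(m_i,3.6c)$. So $P_i=B(m_i,5c/2)$, $0\le i<p'$, satisfy (i). By Rouch\'e's theorem, $F$ has a fixed point $b_0$ at distance $o(1)$ from $m_0$. The points $b_i=g^i(b_0)$ satisfy (ii).

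{\it Case $q\ge3$.} The segment $\sigma_i$ consists of a radius of $B(a_i,R-4c)$, a radius of $B(a_{i+k},R-4c)$, and a middle arc. The middle arc lies on a diameter of $B(m_i,4.5c)$ and, by the definition of $R$, misses all the balls $B(a_j,R-4c)$. Together with (\ref{eq-angle}), this shows that the $\sigma_i$ are simple and meet only at their ends. It also shows that $\iota\ge c/2$ on them, so that $o(1)$-close parametrized curves there are homotopic along short geodesics. Thus
$$\sigma_i\,\sigma_{i+k}\cdots\sigma_{i+(q-1)k},\qquad i\in\Z/p',$$
are disjoint Jordan curves. They are null-homotopic by Lemma \ref{l-levy}, so they bound Jordan domains $P_i\subset X$, which tend to $K$.

For $i\ne j$ we have $d_X(\sigma_i(t),\sigma_j(t))\ge4c$. If $|t-R|\le3c$, this follows from $d_X(m_i,m_j)\ge10c$; otherwise it follows from the disjointness of the balls $B(a,R)$, $a\in O$. Now (i) follows from Lemma \ref{l-edge}(3).

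Let $\tau:\partial P_0\to\partial P_0$ map each side $\sigma_i$ affinely onto $\sigma_{i+p'}$. It moves every point by at least $4c-o(1)$, and $F$ is $o(1)$-close to it. Hence $F-\id$ and $\tau-\id$ have the same winding number along $\partial P_0$. This number is $1$, since $\tau$ can be pushed into $P_0$ and contracted there to a constant without creating fixed points. By the maximum principle, $F$ is defined near $\overline{P_0}$. So it has a fixed point $b_0\in P_0$.

The curve $g(\partial P_i)$ is $o(1)$-close to a parametrization of $\partial P_{i+1}$. By the argument principle,
\begin{equation}\label{eq-in}
z\in P_i \text{ and } d_X(g(z),\partial P_{i+1})\ge c\quad\Longrightarrow\quad g(z)\in P_{i+1}.
\end{equation}
The points $b_i=g^i(b_0)$ are fixed by $F$, so (i) and (\ref{eq-in}) give (ii).

It remains to see that the $P_i$ are not nested. Suppose, say, that $\overline{P_j}\subset P_0$, so $j\not\equiv0\pmod{p'}$ and $a_j\in P_0$. For each $i$, the vertex $a_{j+i}$ is at distance at least $R-4c\ge c$ from $\partial P_i$. By (\ref{eq-in}) and induction, $a_{j+i}\in P_i$, and so $\overline{P_{j+i}}\subset P_i$ for all $i$. Taking $i=0,j,2j,\dots$ we arrive at $\overline{P_0}\subset P_0$, which is absurd.
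\end{proof}

\subsection{End of the proof}

Suppose that there are infinite orbits in $X$ arbitrarily near $K$. For a cycle $O\subset W_0\setminus K$ put $H(O)=\sum_{a\in O}u(a)$. Since $u$ is continuous and positive on $\overline{W_0}\setminus K$, the cycle $O$ tends to $K$ as $H(O)\to0$.

In Proposition \ref{p-close}, $H_{2p}(z_n)$ is a sum of $u$ over two $\delta_0$-separated sets. So that proposition and Lemma \ref{l-u} provide, for each $\eta>0$, cycles in $W_0\setminus K$ with $H(O)\le\eta$. Let $O_\eta$ be one of them with the least period $P$.

For small $\eta$, the cycle $O_\eta$ is $\delta_0$-separated. Indeed, otherwise apply Proposition \ref{p-close} to the periodic orbit $O_\eta$. If two points of $O_\eta$ that are $j$ steps apart are close, then they are also $P-j$ steps apart, so $2p\le P$. We obtain a cycle $O'$ of period less than $P$ with $H(O')\le H_{2p}(z_n)\le H(O_\eta)\le\eta$, contrary to the choice of $O_\eta$.

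Letting $\eta\to0$, we contradict Proposition \ref{p-cyc}. Theorem \ref{thm-step} is proved. \qed

\section{Proof of Theorem \ref{thm-m}}\label{s-m}

Sufficiency follows from Theorem \ref{thm-step} and the next lemma, which is a standard Lyapunov function construction.

\begin{lemma}\label{l-pl}
Let $K$ be a full completely invariant compact set, and suppose that $W\setminus K$ contains no infinite orbit, for some neighborhood $W$ of $K$. Then $K$ is the filled Julia set of a PL restriction of $g$.
\end{lemma}

\begin{proof}
Shrinking $W$, assume that it is a disk neighborhood, that $\overline W\subset M\cap M'$, and that $\overline W\setminus K$ contains no infinite orbit. The compact neighborhoods $Q_n=\{z: z,\dots,g^n(z)\in\overline W\}$ decrease to $K$, and so do their preimages. Fix $n$ with $g^{-1}(Q_n)\subset W$ and put $Q=Q_n$. Then $g^{-j}(Q)=Q_{n+j}$ for all $j$.

Let $\chi$ be the Euclidean distance to $\C\setminus Q$, and let $\psi=\sum_{j\ge0}\chi\circ g^j$, undefined terms being zero. Then $\psi$ is a continuous function with values in $[0,\infty]$, it is infinite exactly on $K$, and $\psi=\chi+\psi\circ g$. For large $t$, the set $Y=\{\psi\ge t\}$ is a compact neighborhood of $K$ in $\Int Q$. As $\chi>0$ on $g^{-1}(Y)$, we have $g^{-1}(Y)\subset\Int Y$.

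Choose a smoothly bounded compact set $Y'\subset Y$ with $g^{-1}(Y)\subset\Int Y'$, and let $Z=\hull(Y')\subset\overline W$. By properness, $g^{-1}(Z)\subset\hull(g^{-1}(Y'))\subset\Int Z$. Let $V$ be the union of the components of $\Int Z$ that meet $K$, and let $V'=g^{-1}(V)$. Both are disk neighborhoods. Each component of $V'$ meets $K$, so $\overline{V'}\subset V$. The non-escaping set of $g:V'\to V$ is $K$, since $V\subset\overline W$.
\end{proof}

Conversely, let $K$ be the filled Julia set of $g:V'\to V$. An orbit that converges to a cycle in $K$ eventually stays in $V'$, so it lies in $K$. This is (a).

The sets $V_n=g^{-n}(V)$, pulled back by this restriction, are finite unions of disks. They shrink to $K$, and $\overline{V_{n+1}}\subset V_n$. Let $A$ be a univalent piece for $F=g^k$. For large $n$, the components $B_1,\dots,B_s$ of $V_n$ that meet $A$ miss $K\setminus A$, and $F$ is injective on their union. Each $B_i$ contains a component of $V_{n+k}$ that meets $A$, and $F$ maps distinct such components conformally onto distinct $B_j$'s. So there is exactly one in each $B_i$, and some power of $F^{-1}$ maps every $B_i$ compactly into itself. By the Schwarz lemma, $A\cap B_i$ is a single repelling periodic point.

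Let $e$ be one of these points. If $n$ is a large multiple of its period, then the component of $V_n$ containing $e$ meets $K$ only at $e$. Applying $g^n$, we see that the same holds for the component of $V$ containing $e$. As $V$ has finitely many components, (b) follows. \qed

\section{Proof of Corollary \ref{c-deg}}\label{s-c}

Suppose first that $K$ has no non-empty proper forward invariant open and closed subset. We show that there are no univalent pieces, so that Theorem \ref{thm-m} applies. Let $A$ be a univalent piece for $g^k$. Since $g:K\to K$ is an open map, $\cup_{j<k}g^j(A)$ is open, closed and forward invariant, hence equal to $K$. Count preimages with multiplicities, and let $D$ bound the number of $g$-preimages of a point of $K$. If $k$ divides $n$, then a point has at most $D^j$ preimages in $A$ under $g^j\circ g^n$, and hence at most $D^j$ preimages in $g^j(A)$ under $g^n$. Thus $2^n\le kD^k$ for all such $n$, which is false.

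In general, consider the non-empty compact unions $Z$ of components of $K$ with $g^{-1}(Z)\subset Z$. They are full. By Zorn's lemma there is a minimal one, $K_0$. The set $g^{-1}(K_0)$ belongs to the same family, so $g^{-1}(K_0)=K_0$. If $A$ is a non-empty forward invariant open and closed subset of $K_0$, then $K_0\setminus A$ is empty, again by minimality.

It remains to check (a) for $K_0$. An orbit converging to an attracting or parabolic cycle of $K_0$ lands on the cycle, or enters a small attracting disk or petal. By (a), this disk or petal lies in $K$. It is connected and its closure meets $K_0$, so it lies in $K_0$. Hence the whole orbit lies in $K_0$. The first paragraph now applies to $K_0$. \qed

\section{Proof of Theorem \ref{thm-bi}}\label{s-bi}

In this section all distances are Euclidean. Replacing $Y$ by the intersection of its iterated preimages under $g_0^{-1}$, we may assume that $g_0^{-1}(Y)=Y$. The set $K=\hull(Y)$ lies in every $U_{-i}$. The maximum principle and properness give $g_0^{-1}(K)=K$. Each point of $K$ has $d$ preimages in $K$, and therefore no others in any $U_{-i-1}$. So $g_0^{-n}(K)=K$ for all $n$. If $K$ were a point $c$, we would have $P_g=\{c\}=g^{-1}(c)$, which is excluded. By Lemma \ref{l-cap}, $K$ has positive capacity.

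Choose Jordan domains $D,V_0$ with $K\cup P_g\subset D\Subset V_0\Subset U_0$, and put $\mathcal A=U_0\setminus\overline D$. The critical values of $g^n:U_{-n}\to U_0$ lie in $P_g$. Hence $V_n=g_0^{-n}(V_0)$ is a Jordan domain containing $K\cup P_g$, and $g_0^{-n}(\mathcal A)$ is an annulus covering $\mathcal A$ with degree $d^n$.

{\bf Claim.} {\it For every $\eps>0$ and all large $n$, the curve $\partial V_n$ lies in the $\eps$-neighborhood $K_\eps$ of $K$.}

The capacity of the condenser $(V_n,K)$ is $d^n$ times that of $(V_0,K)$, and so tends to infinity. Thus $K_\eps\not\subset V_n$ for large $n$, and $\partial V_n$ meets $K_\eps$. If the Claim fails, then there are $n_1<n_2<\dots$ and $z_k\in\partial V_{n_k}$ with $\dist(z_k,K)=\eps$. We may assume that $y_k=g^{n_k}(z_k)$ tends to some $y\in\partial V_0$.

Let $\omega$ be the harmonic measure of $K$ in $U_0\setminus K$. It has a positive minimum on $\partial V_0$. The function $\omega\circ g^n$ is harmonic in $U_{-n}\setminus K$, is at most $1$, and vanishes on $\partial U_{-n}$. Since $\C\setminus U_{-n}$ is connected and unbounded, Beurling's projection theorem \cite{GM} in the disk $\{|z-z_k|<\eps\}$ gives
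$$\omega(y_k)\le C\bigl(\dist(z_k,\partial U_{-n_k})/\eps\bigr)^{1/2}.$$
So $U_{-n_k}$ contains a disk of fixed radius about $z_k$. By Cauchy's estimate, the derivatives $(g^{n_k})'(z_k)$ are bounded.

We exclude this by adapting an argument from \cite[Proposition 3.2]{L}. On a fixed small disk about $y$, let $\phi_k$ be the branch of $g_0^{-n_k}$ with $\phi_k(y_k)=z_k$. These maps are univalent and omit $K$, the points $z_k$ are bounded, and $|\phi_k'(y_k)|$ is bounded below. Passing to a subsequence, we may assume that $\phi_k$ converges to a univalent map. Then $\phi_k^{-1}\circ\phi_{k+1}=g^{n_k}\circ\phi_{k+1}$ tends to the identity near $y$. This map is a branch of $g_0^{-m_k}$, where $m_k=n_{k+1}-n_k\ge1$.

Let $\Pi:\Sigma\to\mathcal A$ be the universal covering by a horizontal strip, with period $1$. Composed with $\Pi$, our branches continue to universal coverings $\Psi_k:\Sigma\to g_0^{-m_k}(\mathcal A)$ with least period $d^{m_k}\ge2$. They omit $K$, so $\Psi_k\to\Pi$ in all of $\Sigma$ by the theorems of Montel and Vitali. Each $\Psi_k$ is injective on $\Sigma\cap\{|\re\zeta|<1\}$, and $\Pi$ is not. This contradicts Hurwitz's theorem and proves the Claim.

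By the Claim, each disk neighborhood of $K$ contains the connected set $\overline{V_n}$ for large $n$. So $K$ is connected and $P_g\subset K$. Choose $n_0$ such that $V_n\subset U_0\cap U_{-1}$ for $n\ge n_0$. As $g:V_{n+1}\to V_n$ has degree $d$, we get $V_{n+1}=g_0^{-1}(V_n)$ for these $n$. Hence a point whose orbit stays in $V_{n_0}$ belongs to $\cap_{n\ge n_0}V_n=K$. By Lemma \ref{l-pl}, $K$ is the filled Julia set of a PL restriction. Its domain and range are connected because $K$ is, and its degree is that of $g:K\to K$, namely $d$. \qed

\appendix

\section{Comparison of hyperbolic metrics}\label{a-metric}

Here we prove Lemma \ref{l-u}. The finiteness of $\int u\,dA$ is obtained as in \cite[Section 3]{Y2}. Sums over separated sets require, in addition, an estimate in the thin part.

(1) If $B(z,r)\subset M'$, then the Schwarz lemma, applied to the universal covering of $X$ restricted to a ball of radius $r$, gives $e^{u(z)}\le\coth(r/2)$. So $u(z)\to0$ as $z\to K$. Both metrics have curvature $-1$, whence
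$$\Delta u=e^{2u}-1\ge2u\quad\text{in }M'\setminus K.$$
Thus $u$ is continuous, non-negative, and subharmonic where it is positive. It is therefore subharmonic in $M'$.

(2) If $u\le1$ on $B(z,1)$, then the lift of $u$ to the corresponding ball of the universal cover is a positive solution of $\Delta u=bu$, with $0\le b\le e^2$. Harnack's inequality and the interior gradient estimate for Poisson's equation \cite{GT} give $|\nabla u(z)|\le Lu(z)$, with an absolute constant $L$.

(3) The Riesz measure of $u$ is finite on compact subsets of $M'$. By (1), $\int_{W_2\setminus K}u\,dA<\infty$ for every neighborhood $W_2\Subset M'$ of $K$. Take $W_2$ so small that (2) holds in it. Choose a neighborhood $W_1$ such that the hyperbolic $2$-neighborhood of $W_1\setminus K$ lies in $W_2$. Put $d\nu=dA/\min(\iota,1/2)$. We show that
\begin{equation}\label{eq-nu}
\int_{W_1\setminus K}u\,d\nu<\infty.
\end{equation}
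Only the thin part matters. Let $T\subset W_1$ be one of its components, and let $u$ attain its maximum over $\partial T$ at $z_T$. By (\ref{eq-thin}), the function $v=\sinh\iota/\sinh(1/2)$ satisfies $\Delta v\le2v$ in $T$. Indeed,
$$\Delta\cosh t=\cosh t+\frac{\sinh^2t}{\cosh t}\le2\cosh t,\qquad\Delta\frac1y=\frac2y.$$
So $w=u-u(z_T)v$ satisfies $\Delta w\ge2w$ in $T$. Moreover, $w\le0$ on $\partial T$, and $w\to0$ at the puncture if $T$ is a cusp. Such a function cannot have a positive maximum. Hence $u\le Cu(z_T)\iota$ in $T$. The areas of the thin components are uniformly bounded, so
$$\int_Tu\,d\nu\le Cu(z_T)\le C'\int_{B(z_T,1/4)}u\,dA.$$
The balls $B(z_T,1/4)$ are disjoint, since they lie in distinct components of $\{\iota<0.8\}$, which are still collars and cusps. So the sum over all $T\subset W_1$ is finite. Only finitely many other thin components meet $W_1$, because they meet the compact set $\partial W_1$. Each of them is relatively compact in $X$, or is a cusp; in a cusp the same estimate applies after truncation. This proves (\ref{eq-nu}).

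Next, $\nu(B(z,\delta/2))\ge c(\delta)>0$ for all $z\in X$. This is clear if $\iota(z)\ge1/4$. In a thin component, use the arc length $t$ across the level circles of $\iota$ and the angle $\theta\in\R/\Z$ along them. These circles have length comparable to $\iota$. So $d\nu$ is comparable to $dt\,d\theta$, and the ball contains a $(t,\theta)$-rectangle whose size depends only on $\delta$.

Finally, let $S$ be a $\delta$-separated set near $K$. The balls $B(z,\delta/2)$, $z\in S$, are disjoint. By (2), $\sum_{z\in S}u(z)$ is at most $C(\delta)$ times the integral of $u\,d\nu$ over their union. By (\ref{eq-nu}), the integrals of $u\,d\nu$ and $u\,dA$ over $W\setminus K$ tend to zero as $W$ shrinks to $K$. This proves (3). \qed

\section{Capacity of completely invariant sets}\label{a-cap}

The following fact is obtained in \cite[Appendix A]{L} from an entropy bound. We give an elementary proof.

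\begin{lemma}\label{l-cap}
Let $g:U_{-1}\to U_0$ be a proper holomorphic map of degree $d\ge2$ between Jordan domains. If a compact set $K\subset U_{-1}\cap U_0$ has at least two points and $g^{-1}(K)=K$, then its logarithmic capacity is positive.
\end{lemma}

\begin{proof}
If $K$ were finite, then $g$ would permute it and have local degree $d$ at each of its points. This is impossible, since there are only $d-1$ critical points. So $K$ is infinite. Normalize so that $\diam K\le1$. For a finite set $S\subset K$ put $\mathcal E(S)=-\sum\log|x-x'|$, summed over ordered pairs of distinct points of $S$. Let $n(n-1)e_n$ be the minimum of $\mathcal E(S)$ over the sets with $n$ points. By the Fekete--Szeg\H{o} theorem \cite{Ra}, the sequence $e_n$ is non-decreasing and tends to $-\log\operatorname{cap}K$. We show that it is bounded.

The function $(g(z)-y)/\prod_{w\in g^{-1}(y)}(z-w)$ is holomorphic and has no zeros in $U_{-1}\times U_0$. Hence, uniformly for $z,y\in K$,
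$$\prod_{w\in g^{-1}(y)}|z-w|\asymp|g(z)-y|.$$
If $y\in K$ is a regular value, this also gives
$$\prod_{\substack{w,w'\in g^{-1}(y)\\ w\ne w'}}|w-w'|\asymp\prod_{w\in g^{-1}(y)}|g'(w)|\asymp\prod_c|y-g(c)|,$$
where $c$ runs over the $d-1$ critical points, with multiplicities.

Let $S$ be a minimizing set with $n$ points. For each $c$, let $y_c$ be a point of $S$ nearest to $g(c)$, and let $S'$ be $S$ without the points $y_c$. Then $|y-g(c)|\ge|y-y_c|/2>0$ for $y\in S'$. So $g^{-1}(S')$ has $m\ge d(n-d+1)$ points, and
$$\mathcal E(g^{-1}(S'))\le d\,\mathcal E(S')-\sum_{y\in S'}\sum_c\log|y-y_c|+Cn^2\le d\,\mathcal E(S)+Cn^2.$$
For large $n$ we have $m\ge n$, and thus $e_n\le e_m\le(1/d+o(1))e_n+C$. Since $d\ge2$, the sequence $e_n$ is bounded.
\end{proof}

\end{document}
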